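\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bK}{\mathbb K}
\newcommand{\bM}{\mathbb M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\loglap}{L_\Delta}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

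\title[Analytic dependence on the order]{Analytic dependence on the order in the fractional Poisson problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Green operator $\G_s$ of the problem
\[
(-\Delta)^su=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\R^N\setminus\Omega
\]
as a function of $s$. If the bounded open set $\Omega$ is of class $C^1$, we prove that $s\mapsto\G_s$ is real analytic on all of $(0,\infty)$ in the operator norm of $L^\infty(\Omega)$ and extends meromorphically to the right half-plane. All derivatives are characterized by powers of the logarithmic Laplacian. If the complement of $\Omega$ is merely uniformly $d$-dimensional, analyticity holds for $\frac{N-d}{2}<s\le1$. At the lower endpoint the solution may jump, and for every $s>1$ there are Lipschitz domains in high dimensions on which smooth data produce unbounded solutions. On Lipschitz domains we also obtain a convergent power series at $s=0$.
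\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider the fractional Poisson problem
\begin{equation}\label{problem}
(-\Delta)^su=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\R^N\setminus\Omega
\end{equation}
of order $s>0$ in a bounded open set $\Omega\subset\R^N$, $N\ge1$. Solutions are sought in the closure $\cH^s_0(\Omega)$ of $C_c^\infty(\Omega)$ in $H^s(\R^N)$. For each $f\in L^2(\Omega)$ there is exactly one $u_s=\G_sf\in\cH^s_0(\Omega)$ with
\[
\cE_s(u_s,\phi):=\int_{\R^N}(-\Delta)^{s/2}u_s\,(-\Delta)^{s/2}\phi\,dx=\int_\Omega f\phi\,dx\qquad\text{for all }\phi\in\cH_0^s(\Omega).
\]
We address two questions about the Green operators $\G_s$.
{\em
\begin{enumerate}
\item[(Q1)] How regular is the map $s\mapsto\G_s$, and on which range of orders?
\item[(Q2)] Which assumptions on $\Omega$ are really needed for this regularity?
\end{enumerate}}
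In the unit ball, the solution for $f\equiv1$ is
\begin{equation}\label{ball}
u_s(x)=\frac{\Gamma(\frac N2)}{4^s\Gamma(s+1)\Gamma(\frac N2+s)}(1-|x|^2)_+^s ,
\end{equation}
which is a holomorphic $L^\infty$-valued function on $\{\Re s>0\}$. The results available on general domains are much weaker. They involve the logarithmic Laplacian $\loglap$ of Chen and Weth \cite{CW}, which has the symbol $2\ln|\xi|$ and the representation
\begin{equation}\label{loglap}
\loglap\phi(x)=c_N\int_{\R^N}\frac{\phi(x)1_{B_1(x)}(y)-\phi(y)}{|x-y|^N}\,dy+c_N'\phi(x)
\end{equation}
with constants $c_N>0$ and $c_N'\in\R$.

For $N\ge2$, $\Omega$ of class $C^2$ and $f\in C^\alpha(\overline\Omega)$, Jarohs, Salda\~na and Weth \cite[Theorem 1.1]{JSW1} proved that $s\mapsto u_s$ belongs to $C^1((0,1),L^\infty(\Omega))$ and that $v_s=\partial_su_s$ solves $(-\Delta)^sv_s=-\loglap(-\Delta)^su_s$ in $\Omega$. They asked what happens for $s\ge1$. In \cite{JSW2} they reached $s=1$, from both sides if $\Omega$ is of class $C^\infty$, and stated the case $s>1$ as an open problem. On smooth domains, Burkovska and Gunzburger \cite{BG} showed that $s\mapsto u_s$ belongs to $C^\infty((0,1),L^2(\Omega))$. A $C^1$ result for nonzero exterior data on $C^2$ domains was recently obtained by Jarohs, Sen and Weth \cite{JSeW}.

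Our first result answers (Q1). We write $\loglap^j(-\Delta)^s$ for the operator with symbol $(2\ln|\xi|)^j|\xi|^{2s}$; the operators $\loglap^j$ are studied in \cite{Ch}. Functions on $\Omega$ are always extended by zero.

\begin{thm}\label{thm:C1}
Let $N\ge1$, and let $\Omega\subset\R^N$ be a bounded open set of class $C^1$.
\begin{enumerate}
\item[(i)] The map
\[
(0,\infty)\to\cL(L^\infty(\Omega)),\qquad s\mapsto\G_s
\]
is real analytic. It extends to a meromorphic function on $\{\Re s>0\}$ without real poles. The same is true of $s\mapsto\dist(\cdot,\partial\Omega)^{\eps-s}\,\G_s$ for every $\eps>0$.
\item[(ii)] For $f\in L^\infty(\Omega)$, $s>0$ and $k\ge1$, the function $\partial_s^ku_s$ is the unique solution in $\cH^s_0(\Omega)$ of
\begin{equation}\label{recursion}
(-\Delta)^s\partial_s^ku_s=-\sum_{j=1}^k\binom kj\loglap^j(-\Delta)^s\partial_s^{k-j}u_s\qquad\text{in }\Omega .
\end{equation}
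\end{enumerate}
\end{thm}

The case $k=1$ extends the characterization of $v_s$ in \cite{JSW1,JSW2} to all $s>0$. The exterior part of $(-\Delta)^su_s$, which in general is not locally integrable for $s\ge1$, enters as a distribution.

For $s\le1$ no regularity of the boundary is needed. It is enough that the complement is not too small.

\begin{defi}
Let $d\in(0,N]$. We say that $\Omega$ has a \emph{$d$-thick complement} if there is $C>0$ such that, for all $\xi\in\partial\Omega$ and $r>0$, the set $\overline{B_r(\xi)}\setminus\Omega$ carries a probability measure $\mu$ with $\mu(B_\tau(y))\le C(\tau/r)^d$ for all $y\in\R^N$, $\tau>0$.
\end{defi}

For $d=N$ this is the density condition $|B_r(\xi)\setminus\Omega|\ge cr^N$, which holds for all Lipschitz domains.

\begin{thm}\label{thm:thick}
Let $\Omega\subset\R^N$ be a bounded open set with $d$-thick complement.
\begin{enumerate}
\item[(i)] The map $s\mapsto\G_s\in\cL(L^\infty(\Omega))$ is real analytic in a two-sided neighborhood of every $s\in(\frac{N-d}2,1]$, and Theorem \ref{thm:C1}(ii) holds for these $s$.
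\item[(ii)] If $d=N$, then $s\mapsto\G_s\in\cL(L^2(\Omega))$ is real analytic on $(0,\infty)$, and Theorem \ref{thm:C1}(ii) holds for all $s>0$ and $f\in L^2(\Omega)$. Near every $s\ge\frac N2$ the map is also real analytic in $\cL(L^\infty(\Omega))$.
\item[(iii)] Let $d=N$, and let $f\in C^\alpha(\overline\Omega)$ for some $\alpha>0$, with $f\ge0$ and $f\not\equiv0$. Then $v_s<0$ in $\Omega$ for all $s\in(0,1]$ if and only if $\loglap f\ge0$ in $\Omega$.
\end{enumerate}
\end{thm}

Part (iii) is the monotonicity criterion of \cite{JSW1,JSW2}, with the density condition in place of a $C^2$ boundary. At $s=0$, a first order expansion on $C^2$ domains is given in \cite[Proposition 4.1]{JSW1}. It is the beginning of a convergent series.

\begin{thm}\label{thm:zero}
Let $\Omega\subset\R^N$ be a bounded open Lipschitz set, and let $f\in C^\alpha(\overline\Omega)$ for some $\alpha>0$. For every $\eps>0$, the map $s\mapsto\dist(\cdot,\partial\Omega)^\eps u_s\in L^\infty(\Omega)$ extends holomorphically to a disc centered at $s=0$. We have $u_0=f$, and \eqref{recursion} holds at $s=0$ in the sense of distributions.
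\end{thm}

One might hope for analyticity on every bounded open set, or at least for Theorem \ref{thm:C1} on Lipschitz domains. Both statements are false.

\begin{thm}\label{thm:sharp}\
\begin{enumerate}
\item[(i)] Let $0<d<N$ and $\frac{N-d}2\le1$. There is a bounded open set with $d$-thick complement for which $s\mapsto\G_s1$ is discontinuous at $s=\frac{N-d}2$, even in $L^2(\Omega)$.
\item[(ii)] Let $N\ge2$ and $\alpha\in(0,1)$. If $\Omega$ coincides with $\{x_2<|x_1|^\alpha\}$ near the origin, then $s\mapsto\G_s1\in L^\infty(\Omega)$ is not analytic at $s=\frac12$.
\item[(iii)] For every $s>1$ there is $N_s$ with the following property. For $N\ge N_s$ there are a bounded Lipschitz domain $\Omega\subset\R^N$ and $f\in C_c^\infty(\Omega)$ such that $\G_sf\notin L^\infty(\Omega)$. One can take $N_2=13$.
\end{enumerate}
\end{thm}

Thus the lower endpoint in Theorem \ref{thm:thick}(i) is optimal, and the upper endpoint is the best one that is independent of the dimension. For integer orders, unbounded solutions on certain bounded domains were recently constructed by Li \cite{Li}, who inserts rescaled copies of an obstacle at smaller and smaller scales. Our example in (iii) uses the same kind of amplification from scale to scale. The work here goes into treating fractional orders and into making the boundary a Lipschitz graph. We do not determine the least possible $N_s$, nor whether nonreal poles actually occur in Theorem \ref{thm:C1}.

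Let us comment on the proofs. The implicit function theorem does not apply to \eqref{problem} directly, since the natural domain of $(-\Delta)^s$ changes with $s$. Our main observation is that, on \emph{every} bounded open set, the graph of a suitably weighted version of $(-\Delta)^z$ is the range of a projection which is holomorphic in $z$. We build this projection from fundamental solutions truncated at the distance to the boundary. Kato's perturbation theory \cite{K} then turns an estimate at a single order into analyticity near that order, in the spirit of \v Sne\u\i berg's stability theorem \cite{Sn}. In $L^2$ the required estimate is Hardy's inequality. In $L^\infty$ it is a fractional version of Ancona's strong barrier condition \cite{An}. On $C^1$ domains we obtain an a priori estimate for all complex orders by blow-up and a Liouville theorem, a scheme used for nonlocal equations in \cite{RS}. On $C^\infty$ domains, a Fredholm theory for each fixed order is available from the work of Grubb \cite{Gr}.

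The paper is arranged as follows. Section \ref{sec:prelim} contains kernel estimates, and Section \ref{sec:family} the construction of the projections. Sections \ref{sec:zero} and \ref{sec:positive} treat the order zero and positive orders. Section \ref{sec:C1} deals with $C^1$ domains, and Section \ref{sec:rough} with the counterexamples. Theorems \ref{thm:C1} and \ref{thm:thick} are proved in Section \ref{sec:completion}.

\subsection{Notation}\label{notation}
We put $\delta(x)=\dist(x,\R^N\setminus\Omega)$, while $\delta_0$ is the Dirac mass at the origin. We fix a radial $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. For $z\in\C$ we always write $t=\Re z$. The Riesz kernels
\[
F_z(x)=\kappa_z|x|^{2z-N},\qquad\kappa_z=\frac{\Gamma(\frac N2-z)}{4^z\pi^{N/2}\Gamma(z)},
\]
continue to a holomorphic family of tempered distributions on $\C\setminus(\frac N2+\N_0)$, with $\widehat{F_z}=|\xi|^{-2z}$ and $F_0=\delta_0$; see \cite[Chapter I]{L}. For $t>-\frac N2$ and $\phi\in C_c^\infty(\R^N)$ we set $A_z\phi=(-\Delta)^z\phi=F_{-z}*\phi$. If $(1+|x|)^{-N-2t}u$ is integrable, the distribution $A_zu$ is defined by $\langle A_zu,\phi\rangle=\int uA_z\phi$.

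In estimates, complex exponents stand for their real parts, and constants are locally uniform in these exponents. We repeatedly use that a locally bounded Banach space valued function is holomorphic if its compositions with a separating set of functionals are holomorphic \cite[Theorem 3.1]{AN}.

\section{Preliminary integral estimates}\label{sec:prelim}

In this section and the next, $\Omega$ is any bounded open set. We fix a regularized distance $\rho\in C^\infty(\Omega)$ with $c\delta\le\rho\le\delta/4$ and $|\partial^\gamma\rho|\le C_\gamma\rho^{1-|\gamma|}$, see \cite[Chapter VI]{St}. Put $R(x,y)=\rho(x)+\rho(y)+|x-y|$. Since $\delta$ is $1$-Lipschitz,
\[
R(x,y)\asymp\rho(x)+|x-y|,\qquad\text{and}\qquad\rho(x)\asymp\rho(y)\ \text{ if }|x-y|\le\rho(x).
\]
We fix $\eps\ge0$ and work in the Banach space $Z=Z_\eps$, where
\[
Z_0=L^2(\Omega),\qquad Z_\eps=\{w\in L^2(\Omega):\rho^\eps w\in L^\infty(\Omega)\}\quad\text{for }\eps>0 .
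\]
For $b\in\C$ let $X_b=\rho^bZ$, and let $X_b^m$ be the space of $u\in C^\infty(\Omega)$ with
\[
\|u\|_{X_b^m}:=\sum_{|\gamma|\le m}\|\rho^{|\gamma|-b}\partial^\gamma u\|_Z<\infty .
\]
We call $(a,b)\in\C^2$ \emph{admissible} if $\Re a>0$ and $\Re b>\eps$, and then we put $z=\frac{a+b}2$. All our operators will be dominated by the kernels
\[
\Lambda_{a,b}(x,y)=\frac{\rho(x)^a\rho(y)^b}{R(x,y)^{N+a+b}},\qquad
\Lambda^\nu(x,y)=\frac{|x-y|^{\nu-N}}{\rho(x)^{\nu}}1_{\{|x-y|\le\max(\rho(x),\rho(y))\}} .
\]

\begin{lemma}\label{lem:schur}
(i) If $(a,b)$ is admissible and $\nu>0$, then $\Lambda_{a,b}$ and $\Lambda^\nu$ define bounded operators on $Z$ and on $L^\infty(\Omega)$.

(ii) If $\Omega$ is Lipschitz and $0<\eps<\frac12$, then $\Lambda_{\eps,-2\eps}$ defines a bounded operator on $L^\infty(\Omega)$.
\end{lemma}

\begin{proof}
(i) For real $a,b>0$ we have $\int\Lambda_{a,b}\,dy\le\int_{\R^N}\rho(x)^a(\rho(x)+|x-y|)^{-N-a}dy\le C$, and likewise $\int\Lambda_{a,b}\,dx\le C$. This gives boundedness on $L^\infty$ and, by Schur's test, on $L^2$. The weighted bound follows from $\rho(x)^\eps\Lambda_{a,b}\,\rho(y)^{-\eps}=\Lambda_{a+\eps,b-\eps}$. On the support of $\Lambda^\nu$ we have $\rho(x)\asymp\rho(y)$, so both of its integrals are bounded and the weights play no role.

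(ii) On a Lipschitz set,
\begin{equation}\label{lipint}
\int_{\Omega\cap B_r(x)}\rho^{-\sigma}dy\le C_\sigma r^{N-\sigma}\qquad\text{for }\sigma\in(0,1),\ x\in\R^N,\ r>0 .
\end{equation}
Hence the region $2^j\le R(x,y)/\rho(x)<2^{j+1}$, $j\ge0$, contributes at most $C2^{-j\eps}$ to $\int\Lambda_{\eps,-2\eps}\,dy$.
\end{proof}

\begin{lemma}\label{lem:A}
Let $(a,b)$ be admissible, $m>N+2t$ and $u\in X_b^m$. Then, for $x\in\Omega$,
\begin{equation}\label{Apoint}
\rho(x)^a|A_zu(x)|\le C\int_\Omega\Lambda_{a,b}(x,y)\sum_{|\gamma|\le m}\rho(y)^{|\gamma|-b}|\partial^\gamma u(y)|\,dy .
\end{equation}
In particular $\|A_zu\|_{X_{-a}}\le C\|u\|_{X^m_b}$.
\end{lemma}

\begin{proof}
For $\phi\in C_c^\infty(B_1)$ we have $|A_z\phi(0)|\le C\int|\xi|^{2t}|\hat\phi|\,d\xi\le C\|\phi\|_{W^{m,1}}$. Let $r=\rho(x)$. We apply the rescaled inequality to $\chi(\frac{\cdot-x}r)u$ and use the kernel $F_{-z}$ for the rest of $u$. This yields
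\[
|A_zu(x)|\le C\sum_{|\gamma|\le m}r^{|\gamma|-N-2t}\int_{B_r(x)}|\partial^\gamma u|\,dy+C\int_{|x-y|\ge r/2}\frac{|u(y)|}{|x-y|^{N+2t}}\,dy .
\]
Since $R\asymp r\asymp\rho(y)$ in the first integral and $R\asymp|x-y|$ in the second, \eqref{Apoint} follows.
\end{proof}

\begin{lemma}\label{lem:param}
Let $\Re z_0>0$ or $z_0=0$. For $z$ near $z_0$ there are an even distribution $E_z$ supported in $B_1$ and an even function $k_z\in C^\infty(\R^N)$ such that
\begin{equation}\label{kbound}
A_zE_z=\delta_0-k_z,\qquad|\partial^\gamma k_z(x)|\le C_\gamma(1+|x|)^{-N-2t-|\gamma|},
\end{equation}
and $\widehat{E_z}-|\xi|^{-2z}$ decreases rapidly at infinity. The values $k_z(x)$, and $E_z(x)$ for $x\ne0$, are holomorphic in $z$. If $\Re z_0>0$, then $E_z$ is a function with $|E_z(x)|\le C|x|^{\nu-N}$ for some $\nu>0$. If $z_0\notin\frac N2+\N_0$, then $E_z=\chi F_z$; in particular $k_0=0$.
\end{lemma}

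\begin{proof}
Let first $z_0\notin\frac N2+\N_0$ and $E_z=\chi F_z$. Since $\Delta^n((1-\chi)F_z)\in L^1(\R^N)$ for all large $n$, we have $|\widehat{E_z}-|\xi|^{-2z}|\le C_n|\xi|^{-2n}$ for $|\xi|\ge1$. If $z_0=\frac N2+j$, we take $E_z=\kappa_z\chi\cdot(|x|^{2z-N}-|x|^{2j})$, which has a removable singularity at $z_0$. The bounds for $E_z$ and $\widehat{E_z}$ hold on a small circle around $z_0$, and hence inside it by the maximum principle.

In both cases $\widehat{k_z}:=1-|\xi|^{2z}\widehat{E_z}$ is locally integrable and rapidly decreasing. So $k_z$ is smooth with bounded derivatives, and holomorphic in $z$. For $|x|\ge2$ we have $k_z(x)=-\kappa_{-z}\langle E_z,|x-\cdot|^{-N-2z}\rangle$, which gives the decay in \eqref{kbound}.
\end{proof}

\section{A holomorphic family of operators}\label{sec:family}

For $r>0$ put $E_{z,r}=r^{2z-N}E_z(\cdot/r)$ and $k_{z,r}=r^{-N}k_z(\cdot/r)$, so that $A_zE_{z,r}=\delta_0-k_{z,r}$. Let $t>0$, $u\in L^1(\Omega)$ and $A_zu=f\in L^\infty_{loc}(\Omega)$ in $\Omega$. Testing with $E_{z,r}*\phi$, where $\phi\in C_c^\infty(\{\delta>r\})$, we see that $u$ is continuous in $\Omega$ and satisfies the mean value formula
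\begin{equation}\label{mean}
u(x)=(E_{z,r}*f)(x)+(k_{z,r}*u)(x)\qquad\text{whenever }r<\delta(x).
\end{equation}
Letting the radius vary, we define, for $x\in\Omega$,
\begin{align*}
\bP_zf(x)&=\int_\Omega E_{z,\rho(y)}(x-y)f(y)\,dy,&\bK_zf(x)&=\int_\Omega k_{z,\rho(y)}(x-y)f(y)\,dy,\\
\bQ_zf(x)&=\int_\Omega E_{z,\rho(x)}(x-y)f(y)\,dy,&\bM_zu(x)&=\int_\Omega k_{z,\rho(x)}(x-y)u(y)\,dy .
\end{align*}

\begin{lemma}\label{lem:ops}
For admissible $(a,b)$ and every $m$, the operators
\[
\bP_z,\bQ_z:X_{-a}\to X_b,\qquad\bQ_z:X^m_{-a}\to X^m_b,\qquad\bK_z:X_{-a}\to X^m_{-a},\qquad\bM_z:X_b\to X_b^m
\]
are bounded, and
\begin{equation}\label{AP}
A_z\bP_zf=f-\bK_zf\quad\text{in }\Omega\qquad\text{for }f\in X_{-a}.
\end{equation}
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:schur}(i). The kernels of $\rho^{-b}\bP_z\rho^{-a}$ and $\rho^{-b}\bQ_z\rho^{-a}$ are bounded by $C\Lambda^\nu$. For smooth $f$ we differentiate $\bQ_zf(x)=\rho(x)^{2z}\int E_z(\zeta)f(x-\rho(x)\zeta)\,d\zeta$ and get
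\[
\rho(x)^{|\gamma|-b}|\partial^\gamma\bQ_zf(x)|\le C\int_\Omega\Lambda^\nu(x,y)\sum_{|\gamma'|\le|\gamma|}\rho(y)^{|\gamma'|+a}|\partial^{\gamma'}f(y)|\,dy .
\]
Next, \eqref{kbound} gives
\begin{equation}\label{kder}
\rho(x)^{|\gamma|}\big|\partial_x^\gamma k_{z,\rho(y)}(x-y)\big|\le\frac{C\rho(y)^{2t}}{R(x,y)^{N+2t}},\qquad
\rho(x)^{|\gamma|}\big|\partial_x^\gamma[k_{z,\rho(x)}(x-y)]\big|\le\frac{C\rho(x)^{2t}}{R(x,y)^{N+2t}} .
\end{equation}
For the second inequality, note that $\zeta=(x-y)/\rho(x)$ satisfies $|\partial_x^\gamma\zeta|\le C\rho(x)^{-|\gamma|}(1+|\zeta|)$. By \eqref{kder}, the kernels of $\rho^{|\gamma|+a}\partial^\gamma\bK_z\rho^{-a}$ and $\rho^{|\gamma|-b}\partial^\gamma\bM_z\rho^b$ are bounded by $C\Lambda_{a,b}$.

Finally, $E_{z,\rho(y)}(\cdot-y)$ is supported in $\Omega$, and $\rho^{2t}f\in L^1(\Omega)$. So for $\phi\in C_c^\infty(\Omega)$, Fubini's theorem gives
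\[
\int\bP_zf\,A_z\phi=\int f(y)\big(\phi(y)-(k_{z,\rho(y)}*\phi)(y)\big)dy=\int(f-\bK_zf)\phi.\qedhere
\]
\end{proof}

For admissible $(a,b)$ we consider the closed operator
\[
T_{a,b}w=\rho^aA_z(\rho^bw)\big|_\Omega
\]
in $Z$. Its domain consists of all $w\in Z$ for which this distribution belongs to $Z$. We write $T_z=T_{z,z}$. The following proposition is the key step of the paper.

\begin{prop}\label{prop:proj}
Near every admissible pair there is a holomorphic family of bounded projections $\Pi_{a,b}$ of $Z\times Z$ onto the graph of $T_{a,b}$.
\end{prop}

\begin{proof}
For $(w,g)\in Z\times Z$ let $u=\rho^bw$, $f=\rho^{-a}g$, and
\begin{equation}\label{W}
W=\bP_zf+S,\qquad S=\bQ_z\bK_zf+\bM_z(u-\bP_zf).
\end{equation}
By Lemma \ref{lem:ops}, $W\in X_b$ and $S\in X_b^m$ for all $m$. By \eqref{AP} and Lemma \ref{lem:A}, $A_zW=f-\bK_zf+A_zS\in X_{-a}$. Hence
\[
\Pi_{a,b}(w,g):=(\rho^{-b}W,\rho^aA_zW)
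\]
defines a locally bounded family of operators which map $Z\times Z$ into the graph.

If $(w,g)$ lies in the graph, then $A_zu=f$, so that $A_z(u-\bP_zf)=\bK_zf\in C^\infty(\Omega)$. Formula \eqref{mean} with $r=\rho(x)$ gives $u-\bP_zf=S$, that is, $W=u$. Thus $\Pi_{a,b}$ is a projection onto the graph.

The operators $\rho^{-b}\bP_z\rho^{-a}$, $\rho^{-b}\bQ_z\rho^{-a}$, $\rho^a\bK_z\rho^{-a}$ and $\rho^{-b}\bM_z\rho^b$ are locally bounded in $\cL(L^2(\Omega))$, and their matrix coefficients between test functions are holomorphic in $(a,b)$. So they are holomorphic, and $\rho^{-b}W$ is holomorphic with values in $L^2(\Omega)$. For $\phi\in C_c^\infty(\Omega)$ it follows that $\int\phi\,\rho^{-b}W$ and $\int\phi\,\rho^aA_zW=\int WA_z(\rho^a\phi)$ are holomorphic. Together with the local boundedness, this shows that $\Pi_{a,b}$ is holomorphic in $\cL(Z\times Z)$.
\end{proof}

\begin{cor}\label{cor:pert}
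Near every admissible pair there are a Banach space $\mathcal G$ and holomorphic families $J_{a,b},\widetilde T_{a,b}\in\cL(\mathcal G,Z)$ such that $J_{a,b}$ maps $\mathcal G$ bijectively onto the domain of $T_{a,b}$ and $T_{a,b}J_{a,b}=\widetilde T_{a,b}$. In particular, the admissible pairs for which $T_{a,b}$ is bijective form an open set, and $T_{a,b}^{-1}\in\cL(Z)$ is holomorphic there.
\end{cor}

\begin{proof}
Let $\Pi_0$ be the projection at the given pair, and let $\mathcal G$ be its range. The operator $U=\Pi_{a,b}\Pi_0+(I-\Pi_{a,b})(I-\Pi_0)$ equals $I$ at that pair, so it is invertible nearby. Since $U\Pi_0=\Pi_{a,b}U$, it maps $\mathcal G$ onto the graph of $T_{a,b}$. Let $J_{a,b}$ and $\widetilde T_{a,b}$ be the two components of $U|_{\mathcal G}$. Then $T_{a,b}$ is bijective if and only if $\widetilde T_{a,b}$ is, and in this case $T_{a,b}^{-1}=J_{a,b}\widetilde T_{a,b}^{-1}$.
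\end{proof}

It remains to relate these operators to weak solutions. We fix $\eta\in C^\infty(\R)$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. The cutoff functions $\eta_h=\eta(\rho/h)\in C_c^\infty(\Omega)$ satisfy $|\partial^\gamma\eta_h|\le C_\gamma\rho^{-|\gamma|}$ uniformly in $h>0$.

\begin{lemma}\label{lem:energy}
Let $Z=L^2(\Omega)$, and let $(a,b)$ be admissible with $b$ real. If $u\in X_b$ and $A_zu=f\in X_{-a}$ in $\Omega$, then $u\in\cH^b_0(\Omega)$ and $\|u\|_{H^b}\le C(\|u\|_{X_b}+\|f\|_{X_{-a}})$.
\end{lemma}

\begin{proof}
We have $u=\bP_zf+S$ as in \eqref{W}. Let $m>N+2b$. Lemma \ref{lem:A} for the pair $(b,b)$ gives $\cE_b(\phi,\bar\phi)\le\|A_b\phi\|_{X_{-b}}\|\phi\|_{X_b}\le C\|\phi\|_{X_b^m}^2$ for $\phi\in C_c^\infty(\Omega)$. By dominated convergence, $\eta_hS\to S$ in $X_b^m$ as $h\to0$. Hence $S\in\cH_0^b(\Omega)$, with the required bound.

Let $e=A_{b/2}E_z$. The Fourier transform of $e-E_{a/2}$ is integrable, so $|e(x)|\le C|x|^{\nu-N}$ for $|x|\le2$ with some $\nu\in(0,N)$. Moreover $|e(x)|\le C|x|^{-N-b}$ for $|x|\ge2$. Thus $e$ has an integrable, radially decreasing majorant. Since $A_{b/2}E_{z,r}=r^{a-N}e(\cdot/r)$, we obtain
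\[
\Big|\int\bP_zf\,A_{b/2}\phi\Big|\le C\int_\Omega|\rho^af|\,M\phi\le C\|f\|_{X_{-a}}\|\phi\|_{L^2}\qquad\text{for }\phi\in C_c^\infty(\R^N),
\]
where $M$ is the Hardy--Littlewood maximal operator. So $\bP_z:X_{-a}\to H^b(\R^N)$ is bounded. If $f$ has compact support in $\Omega$, then so does $\bP_zf$, which therefore lies in $\cH_0^b(\Omega)$. Such $f$ are dense in $X_{-a}$.
\end{proof}

Taking $a=b=s$ and using the uniqueness of weak solutions, we obtain the following for each of the spaces $Z_\eps\subset L^2(\Omega)$.

\begin{cor}\label{cor:ident}
For real $s>\eps$, the operator $T_s$ is injective. If $T_sw=\rho^sf$ with $f\in L^2(\Omega)$, then $\rho^sw=\G_sf$.
\end{cor}

\section{Analyticity of the solution map at $s=0$}\label{sec:zero}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
We may assume $\alpha\le1$ and $\eps<\frac12$, and it suffices to treat the weight $\rho^{2\eps}$. By \eqref{lipint}, $Z_\eps=\rho^{-\eps}L^\infty(\Omega)$. Let $z$ be so close to $0$ that Lemma \ref{lem:param} applies and $4|z|<\min\{\eps,\alpha\}$. The first bound in \eqref{kder} remains valid. It shows that the kernels of $\rho^\eps\bK_z\rho^{-\eps}$ and $\rho^{1+\eps}\nabla\bK_z\rho^{-\eps}$ are bounded by $C\Lambda_{\eps,2t-\eps}\le C\Lambda_{\eps,-2\eps}$. By Lemma \ref{lem:schur}(ii), $\bK_z$ is holomorphic in $\cL(Z_\eps)$. Since $\bK_0=0$, the function
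\[
h_z:=(I-\bK_z)^{-1}f=f+\bK_zh_z
\]
is holomorphic on a smaller disc, and it satisfies
\begin{equation}\label{hz}
|h_z(x)|\le C\rho(x)^{-\eps},\qquad|h_z(x)-h_z(y)|\le C\rho(x)^{-\eps-\alpha}|x-y|^\alpha\quad\text{for }|x-y|\le\rho(x).
\end{equation}
For small real $s>0$, we apply \eqref{AP} and Corollary \ref{cor:ident} with $Z=L^2(\Omega)$ and find $u_s=\bP_sh_s$.

Choose $c_0\in(0,1)$ such that $|x-y|\le r(x):=c_0\rho(x)$ implies $|x-y|\le\rho(y)/2$. For $t>0$ we can write
\[
\bP_zh_z(x)=\kappa_z\int_\Omega\frac{\chi\big(\frac{x-y}{\rho(y)}\big)h_z(y)-1_{\{|x-y|<r(x)\}}h_z(x)}{|x-y|^{N-2z}}\,dy+\frac{|S^{N-1}|\kappa_z}{2z}\,r(x)^{2z}h_z(x).
\]
By \eqref{hz}, the numerator in the integral is bounded by $C\rho(x)^{-\eps-\alpha}|x-y|^\alpha1_{\{|x-y|\le\rho(y)\}}$. Moreover $|S^{N-1}|\kappa_z/(2z)\to1$ as $z\to0$. So the right-hand side defines a function $u_z(x)$ which is holomorphic on the whole disc, with $u_0=f$ and $|u_z|\le C\rho^{2t-\eps}\le C\rho^{-2\eps}$. Thus $\rho^{2\eps}u_z$ is holomorphic in $L^\infty(\Omega)$.

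By the identity theorem, $\int u_zA_z\phi=\int f\phi$ on the disc for all $\phi\in C_c^\infty(\Omega)$. Here $u_z$ is holomorphic in $L^1$ and $A_z\phi$ in $L^\infty$. Leibniz' rule gives \eqref{recursion} at $s=0$.
\end{proof}

\section{Analyticity of the solution map at positive orders}\label{sec:positive}

In $L^2$, all that is needed is Hardy's inequality
\begin{equation}\label{hardy}
\int_\Omega\delta^{-2s}|\phi|^2\,dx\le C\,\cE_s(\phi,\bar\phi)\qquad\text{for all }\phi\in C_c^\infty(\Omega).
\end{equation}

\begin{prop}\label{prop:hardy}
Let $\Omega$ be any bounded open set satisfying \eqref{hardy} for some $s=s_0>0$. Then there is $b>s_0$ such that $s\mapsto\G_s\in\cL(L^2(\Omega),\cH_0^b(\Omega))$ is real analytic near $s_0$. For $s$ near $s_0$, Theorem \ref{thm:C1}(ii) holds with $f\in L^2(\Omega)$.
\end{prop}

\begin{proof}
Let $Z=L^2(\Omega)$. By \eqref{hardy}, $\cH_0^{s_0}(\Omega)\subset X_{s_0}$, and every $f\in X_{-s_0}$ is a bounded functional on $\cH_0^{s_0}(\Omega)$. So $T_{s_0}$ is surjective, and it is injective by Corollary \ref{cor:ident}. Fix $b>s_0$ close to $s_0$. By Corollary \ref{cor:pert},
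\[
G(z)=\rho^b\,T_{2z-b,b}^{-1}\,\rho^{2z-b}
\]
is holomorphic in $\cL(L^2(\Omega))$ near $s_0$, and $A_zG(z)f=f$ in $\Omega$. By Lemma \ref{lem:energy} it is locally bounded, hence holomorphic, in $\cL(L^2(\Omega),\cH_0^b(\Omega))$. For real $s<b$ we have $\cH_0^b(\Omega)\subset\cH_0^s(\Omega)$, and so $G(s)=\G_s$.

Differentiating $\int u_sA_s\phi=\int f\phi$ gives \eqref{recursion}. All derivatives of $u_s$ lie in $\cH^b_0(\Omega)$. So the right-hand side of \eqref{recursion} belongs to $H^{-s}(\R^N)$, and $\partial_s^ku_s$ is the corresponding weak solution.
\end{proof}

Next we construct a barrier. For $s\in(0,1]$ let $(Y_h)_{h\ge0}$ be the L\'evy process with generator $-A_s$, and let $\tau_V=\inf\{h>0:Y_h\notin V\}$. For bounded $f$ we have
\[
\G_sf(x)=\mathbf E_x\int_0^{\tau_\Omega}f(Y_h)\,dh\qquad\text{for }x\in\Omega,
\]
see \cite[Section 4.4]{FOT}. This formula defines $\G_sf$ for every measurable $f\ge0$. The iteration in the following proof is of a standard type, compare \cite{Si}.

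\begin{lemma}\label{lem:barrier}
Let $\Omega$ have a $d$-thick complement, and let $\frac{N-d}2<s\le1$. Then there is $\beta\in(0,s)$ with $\G_s(\delta^{\beta-2s})\le C\delta^\beta$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $\xi\in\partial\Omega$, $r>0$, $B=B_{2r}(\xi)$ and $x\in\Omega\cap\overline{B_r(\xi)}$. We first show that
\begin{equation}\label{hit}
\mathbf P_x(\tau_\Omega<\tau_B)\ge\theta
\end{equation}
with $\theta>0$ independent of $\xi$, $r$ and $x$. By scaling, let $r=1$. Fix $d'$ with $\max\{N-2s,0\}<d'<d$. The explicit Green function $g_B$ of the ball (see \cite{BGR} for $s<1$) satisfies $g_B(x,y)\le C|x-y|^{-d'}$, and $g_B\ge c>0$ on $\overline{B_1(\xi)}\times\overline{B_1(\xi)}$. Let $\mu$ be the measure on $K=\overline{B_1(\xi)}\setminus\Omega$ given by thickness. Then $U=\int g_B(\cdot,y)\,d\mu(y)$ satisfies $U\le C$ and $U(x)\ge c$. Since $U$ is the Green potential of a measure on $K$ and $x\notin K$, we have $U(x)\le(\sup U)\,\mathbf P_x(Y\text{ hits }K\text{ before }\tau_B)$, see \cite[Section VI.1]{BlG}. This proves \eqref{hit}.

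Fix $\sigma>0$, and consider the bounded function $u=\G_s1_{\{\delta\le\sigma\}}$. By the strong Markov property and \eqref{hit}, for every $\ell\ge0$,
\begin{equation}\label{step}
u(x)\le\mathbf E_x\tau_B+\mathbf E_x[u(Y_{\tau_B});\tau_B<\tau_\Omega]\le Cr^{2s}+(1-\theta)\ell+\mathbf E_x(u-\ell)_+(Y_{\tau_B}).
\end{equation}
Stopping at the first entrance into $\{\delta\le\sigma\}$ shows that $\sup u=\sup_{\{\delta\le\sigma\}}u$. So \eqref{step} with $r=\sigma$ and $\ell=\sup u$ gives $u\le C_1\sigma^{2s}$.

We claim that, for small $\lambda\in(0,s)$ and large $C_2\ge C_1$,
\[
u\le\ell_n:=C_2\sigma^{2s}2^{-n\lambda}\quad\text{on }\overline{B_{2^{-n}\sigma}(\xi)}\qquad\text{for all }n\in\Z .
\]
This is clear for $n\le0$. Let $n\ge1$, assume the claim for all smaller indices, and put $r=2^{-n}\sigma$. The Poisson kernel of the ball gives $\mathbf P_x(|Y_{\tau_B}-\xi|>2^{j-1}r)\le C4^{-sj}$ for $j\ge1$. Therefore
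\[
\mathbf E_x(u-\ell_n)_+(Y_{\tau_B})\le C\ell_n\sum_{j\ge1}(2^{j\lambda}-1)4^{-sj}\le\tfrac\theta2\ell_n
\]
if $\lambda$ is small. Also $Cr^{2s}\le\frac\theta2\ell_n$ if $C_2$ is large. Now \eqref{step} with $\ell=\ell_n$ proves the claim.

We have shown that $\G_s1_{\{\delta\le\sigma\}}\le C\sigma^{2s}\min\{1,(\delta/\sigma)^\lambda\}$. For $0<\beta<\lambda$ we multiply by $\sigma^{\beta-2s-1}$ and integrate over $\sigma\in(0,\infty)$. This gives the assertion.
\end{proof}

Hardy inequalities under thickness conditions are well known, see e.g.\ \cite{An,Wa}. We include the short proof of the version we need.

\begin{lemma}\label{lem:hardy}
Let $\Omega$ have a $d$-thick complement. Then \eqref{hardy} holds for $\frac{N-d}2<s\le1$. If $d=N$, it holds for all $s>0$.
\end{lemma}

\begin{proof}
Let $s\le1$, let $\phi\in C_c^\infty(\Omega)$ be real, and put $g=\delta^{-s}\phi$, $u=\G_s(\delta^{-s}g)$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:barrier}, $u^2\le\G_s(\delta^{\beta-2s})\,\G_s(\delta^{-\beta}g^2)\le C\delta^\beta\G_s(\delta^{-\beta}g^2)$. Since $\G_s$ is symmetric,
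\[
\int\delta^{-2s}u^2\le C\int\G_s(\delta^{\beta-2s})\,\delta^{-\beta}g^2\le C\|g\|_2^2 .
\]
Hence $\cE_s(u,u)=\int\delta^{-s}ug\le C\|g\|_2^2$, and $\|g\|_2^2=\cE_s(u,\phi)\le C\|g\|_2\,\cE_s(\phi,\phi)^{1/2}$. This is \eqref{hardy}.

Let $d=N$. For $\xi\in\partial\Omega$, the function $\phi$ vanishes on a fixed proportion of $B_{2r}(\xi)$. Summing Poincar\'e's inequality on these balls over a maximal $r$-separated subset of $\partial\Omega$, we get $\int_{\{\delta<r\}}|\phi|^2\le Cr^2\int_{\{\delta<2r\}}|\nabla\phi|^2$. We multiply by $r^{-3-2p}$ and integrate in $r$. This yields $\|\delta^{-1-p}\phi\|_2\le C\|\delta^{-p}\nabla\phi\|_2$ for every $p>0$. For $s=k+\sigma$ with $k\in\N$ and $\sigma\in(0,1]$, we conclude that $\|\delta^{-s}\phi\|_2^2\le C\|\delta^{-\sigma}\nabla^k\phi\|_2^2\le C\cE_s(\phi,\phi)$.
\end{proof}

\begin{cor}\label{cor:bij}
Under the assumptions of Lemma \ref{lem:barrier}, $T_s$ is bijective in $Z_\eps$ for $\eps=s-\beta\in(0,s)$.
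\end{cor}

\begin{proof}
Let $g\in Z_\eps$ and $f_n=\rho^{-s}g1_{\{\delta>1/n\}}$. Then $|f_n|\le C\delta^{\beta-2s}$, and so $|\G_sf_n|\le C\delta^\beta$. By \eqref{hardy}, $\rho^{-s}\G_sf_n$ converges in $L^2(\Omega)$. Its limit $w$ lies in $Z_\eps$ and satisfies $T_sw=g$. Injectivity follows from Corollary \ref{cor:ident}.
\end{proof}

\section{Domains of class $C^1$}\label{sec:C1}

For $s>1$ and for complex orders there is no maximum principle. We replace it by a Liouville theorem. In this section $0<\eps<\frac12$ and $t>\eps$.

\begin{lemma}\label{lem:liouville}
Let $H$ be an open half-space. If $|v|\le\dist(\cdot,\R^N\setminus H)^{t-\eps}$ a.e.\ and $A_zv=0$ in $H$, then $v=0$.
\end{lemma}

\begin{proof}
We may assume $H=\{x_N>\frac12\}$. The inversion $x^*=x/|x|^2$ maps $H$ onto $B=B_1(e_N)$. Put $\omega(x)=1-|x-e_N|^2$, so that $x_N^*-\frac12=\omega(x)/(2|x|^2)$. The Kelvin transform $\phi^*(x)=|x|^{2z-N}\phi(x^*)$ satisfies
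\[
A_z\phi^*(x)=|x|^{-N-2z}(A_z\phi)(x^*)\qquad\text{for }\phi\in C_c^\infty(\R^N\setminus\{0\}),\ x\ne0 .
\]
For $-\frac N2<z<0$ this is a change of variables in the Riesz potential, and the general case follows by analytic continuation. Hence $A_zv^*=0$ in $B$, $v^*=0$ outside $B$, and $|v^*|\le\omega^{t-\eps}|x|^{2\eps-N}$ in $B$. By \eqref{lipint}, applied on dyadic balls around $0$, we have $\omega^{-t}v^*\in L^1(B)$.

Let $p$ be a polynomial, $\phi=\omega_+^zp$ and $\phi_h=\eta(\omega/h)\phi\in C_c^\infty(B)$. Then $|\partial^\gamma\phi_h|\le C\omega^{t-|\gamma|}$. So \eqref{Apoint}, applied in $B$ with $a=b=z$, gives $|A_z\phi_h|\le C\omega^{-t}$ uniformly in $h$. As $A_z\phi_h\to A_z\phi$ pointwise in $B$, dominated convergence yields
\begin{equation}\label{orth}
\int_Bv^*A_z(\omega_+^zp)\,dx=0 .
\end{equation}
Now let $y=x-e_N$ and $p=V(y)P_n^{(z,\frac N2+l-1)}(2|y|^2-1)$, where $V$ is a homogeneous harmonic polynomial of degree $l$ and $P_n^{(\cdot,\cdot)}$ is the Jacobi polynomial. By \cite[Theorem 3]{DKK},
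\[
A_z(\omega_+^zp)=\frac{4^z\,\Gamma(1+z+n)\,\Gamma(\frac N2+l+z+n)}{n!\,\Gamma(\frac N2+l+n)}\,p\qquad\text{in }B
\]
for $z>0$, and hence for $t>0$ by analytic continuation. Neither the factor on the right nor the leading coefficient of the Jacobi polynomial vanishes for $t>0$. So these $p$ span all polynomials, and \eqref{orth} shows that all moments of $v^*$ vanish. Thus $v^*=0$.
\end{proof}

\begin{prop}\label{prop:fredholm}
If $\Omega$ is of class $C^1$, then $T_z$ has finite dimensional kernel and closed range in $Z_\eps$.
\end{prop}

\begin{proof}
Recall that $Z_\eps=\rho^{-\eps}L^\infty(\Omega)$. We claim that there are $C>0$ and a compact set $K\subset\Omega$ such that
\begin{equation}\label{apriori}
\|\delta^{\eps-t}u\|_{L^\infty(\Omega)}\le C\big(\|\delta^{\eps+t}A_zu\|_{L^\infty(\Omega)}+\|u\|_{L^\infty(K)}\big)
\end{equation}
for all $u=\rho^zw$ with $w$ in the domain of $T_z$. Otherwise there are $u_n$ with $\|\delta^{\eps-t}u_n\|_\infty=1$, $\|\delta^{\eps+t}A_zu_n\|_\infty\to0$ and $u_n\to0$ locally uniformly in $\Omega$. Choose $x_n\in\Omega$ with $|u_n(x_n)|\ge\frac12r_n^{t-\eps}$, where $r_n=\delta(x_n)$. Then $r_n\to0$. Put
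\[
v_n(x)=r_n^{\eps-t}u_n(x_n+r_nx),\qquad d_n(x)=r_n^{-1}\delta(x_n+r_nx).
\]
We have $|v_n|\le d_n^{t-\eps}\le(1+|x|)^{t-\eps}$, and $|A_zv_n|\le o(1)d_n^{-t-\eps}$ on $\{d_n>0\}$. Since $\partial\Omega$ is of class $C^1$, along a subsequence $d_n\to\dist(\cdot,\R^N\setminus H)$ locally uniformly for some half-space $H$. We may also assume that $v_n\to v$ weakly-$*$ in $L^\infty_{loc}(\R^N)$. The growth bound allows us to pass to the limit against functions of size $O((1+|x|)^{-N-2t})$. So $A_zv=0$ in $H$, and $v=0$ by Lemma \ref{lem:liouville}. But then \eqref{mean} with $r=\frac12$ gives $v_n(0)\to0$, a contradiction. This proves \eqref{apriori}.

By \eqref{mean} with a fixed small $r$ and the Arzel\`a--Ascoli theorem, the map $w\mapsto u|_K\in C(K)$ is compact with respect to the graph norm. Together with \eqref{apriori}, this implies the assertion by Peetre's lemma.
\end{proof}

\section{Nonsmooth domains: counterexamples}\label{sec:rough}

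We write $\operatorname{Cap}_s$ for the capacity associated with $H^s(\R^N)$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Let $s_0=\frac{N-d}2$ and $l_k=2^{-kN/d}(k+k_0)^{2/d}$, with $k_0$ so large that $2l_{k+1}<l_k$ for all $k\ge0$. Let $K$ be the product Cantor set whose $k$-th generation consists of $2^{kN}$ cubes of side $l_k$. Put $\Omega=B\setminus K$ for a ball $B\supset K$. The natural probability measure on the part of $K$ in a cube of generation $k$ gives each subcube of generation $j$ the mass $2^{-(j-k)N}\le(l_j/l_k)^d$. Since $l_{k+1}\asymp l_k$, the complement of $\Omega$ is $d$-thick.

For $2s<N$, we have $\operatorname{Cap}_s(K)>0$ if and only if $\sum_k2^{-kN}l_k^{2s-N}<\infty$, see \cite[Section 5.3]{AH}. This holds exactly for $s\ge s_0$. For $s<s_0$ we thus have $\cH_0^s(\Omega)=\cH_0^s(B)$, and $\G_s1$ is the explicit solution in $B$. Its limit as $s\uparrow s_0$ is continuous and positive on $K$, whereas $\G_{s_0}1$ vanishes quasi-everywhere on $K$. Since both are quasi-continuous and $|K|=0$, they differ in $L^2(\Omega)$.
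\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Let $s\in(0,1)$ and $u_s(x)=\mathbf E_x\tau_\Omega$. By Wiener's criterion \cite[Chapter V]{L}, the origin is regular if and only if $\int_0^1\operatorname{Cap}_s(B_r\setminus\Omega)\,r^{2s-N-1}dr=\infty$. For small $r$, the set $B_r\setminus\Omega$ contains $B_r\cap\{x_1=0,\,x_2\ge0\}$, which has capacity at least $cr^{N-2s}$ if $s>\frac12$. On the other hand, $B_r\setminus\Omega$ is covered by $Cr^{(1-1/\alpha)(N-1)}$ balls of radius $r^{1/\alpha}$, so its capacity is at most $Cr^{N-2s}r^{(1/\alpha-1)(1-2s)}$. Thus the origin is regular for $s>\frac12$ and irregular for $s<\frac12$.

In the regular case $u_s(x)\to0$ as $x\to0$. In the irregular case this fails, because $0<\mathbf E_0\tau_\Omega=\lim_{h\to0}\mathbf E_0[u_s(Y_h);h<\tau_\Omega]$. Consider the quotient of $L^\infty(\Omega)$ by the closed subspace of functions tending to zero at the origin. The class of $u_s$ vanishes for $s>\frac12$ but not for $s<\frac12$, which excludes analyticity at $\frac12$.
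\end{proof}

For part (iii) we need a Caccioppoli inequality. Put $\|\phi\|_*=\sup_{y\in\R^N}\|\chi(\cdot-y)\phi\|_{H^s}$.

\begin{lemma}\label{lem:cacc}
Let $s>1$, let $\Omega'$ be a bounded open set, and let $\phi\in\cH_0^s(\Omega')$ be real with $|\phi|\le1$ and $|A_s\phi|\le1$ in $\Omega'$. Then $\|\phi\|_*\le C(N,s)$.
\end{lemma}

\begin{proof}
Let $\psi=\chi(\cdot-y)$ and $\tilde\psi=\chi(\frac{\cdot-y}4)$. Then
\[
\cE_s(\psi\phi,\psi\phi)=\cE_s(\phi,\psi^2\phi)-\langle A_s((1-\tilde\psi)\phi),\psi^2\phi\rangle+\langle[A_s,\psi]\tilde\psi\phi,\psi\phi\rangle .
\]
The first term is bounded by the equation, and the second because the supports are separated. Since $\big||\xi|^{2s}-|\zeta|^{2s}\big|\le C|\xi-\zeta|(|\xi|+|\zeta|)^{2s-1}$ and $\hat\psi$ decreases rapidly, the commutator maps $H^s$ boundedly to $H^{1-s}$. By interpolation, the third term is therefore at most $C\|\phi\|_*\|\psi\phi\|_{H^{s-1}}\le C\|\phi\|_*^{2-1/s}$. Hence $\|\phi\|_*^2\le C+C\|\phi\|_*^{2-1/s}$. As $\|\phi\|_*$ is finite, the claim follows.
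\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iii)]
We construct an unbounded self-similar solution outside a family of cylinders. Then we show that its growth exponent survives when the cylinders are approximated by a Lipschitz graph.

\smallskip
\emph{Step 1: an explicit solution.} Choose the integer $c\ge1$ with $s':=s-\frac{c-1}2\in(1,\frac32]$. Then $2s-2\le c<2s$. Write $x=(x',x_N)\in\R^n\times\R$ with $n=N-1>2s$. Let $k=N-c$, and let $S$ be the unit sphere of $\R^k\subset\R^n$, with normalized surface measure $\sigma$. It has codimension $c<2s$ in $\R^n$. So
\[
U(x')=\int_S|x'-\theta|^{2s-n}\,d\sigma(\theta)
\]
is continuous, bounded by $C(1+|x'|)^{2s-n}$, and of finite energy, that is, $U\in\dot H^s(\R^n)$. We have $U(0)=1$. Since $2s-n=2s'-k$, a Beta integral shows that on $S$ the function $U$ takes the value
\[
\vartheta=\frac{\Gamma(\frac k2)\,\Gamma(2s'-1)}{\Gamma(s')\,\Gamma(\frac k2+s'-1)} .
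\]
As $s'>1$, this decreases to $0$ as $k\to\infty$. We assume that $N$ is so large that $\vartheta<\frac12$. For $s=2$ and $N=13$ we have $c=2$, $s'=\frac32$, $k=11$ and $\vartheta=\frac{63}{128}$.

Fix $e\in S$. As $q\to0^+$,
\[
\sum_{j\in\Z}\mu^jU(q^{-j}e)\to\vartheta+\frac1{\mu-1}\qquad\text{locally uniformly for }\mu\in(-\infty,-1).
\]
The limit changes sign at $\mu=1-1/\vartheta<-1$. We can therefore fix a small $q$ and a zero $\mu$ of the sum with $1<|\mu|<q^{s-n/2}$. Write $\mu=q^{\lambda_0}$, so that $s-\frac n2<\Re\lambda_0<0$, and put
\begin{equation}\label{series}
\Phi(x)=\sum_{j\in\Z}\mu^jU(q^{-j}x'),\qquad K=\{0\}\cup\bigcup_{j\in\Z}q^jS\subset\R^n .
\end{equation}
The part $j\ge0$ of the series converges in $\dot H^s(\R^n)$, and the tail $j\to-\infty$ converges locally with all derivatives. So the series converges in $H^s_{loc}(\R^N)$. It is dominated by $C|x'|^{\Re\lambda_0}$, so it also converges in $L^1((1+|x|)^{-N-2s}dx)$. The function $\Phi$ is continuous for $x'\neq0$, satisfies $\Phi(qx)=q^{\lambda_0}\Phi(x)$, and vanishes on $(K\setminus\{0\})\times\R$.

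\smallskip
\emph{Step 2: an operator pencil.} We use a discrete analogue of the pencils known from conical singularities \cite{KMR}. Let $\cM=(\R^N\setminus\{0\})/q^{\Z}\cong S^1\times S^{N-1}$, with the measure $|x|^{-N}dx$. Put $\tau=2\pi/|\ln q|$. The functions $|x|^{ij\tau}Y_l(x/|x|)$, with $j\in\Z$ and spherical harmonics $Y_l$ of degree $l$, provide an orthogonal basis of $L^2(\cM)$. We norm $H^s(\cM)$ with the weights $(1+l^2+j^2\tau^2)^s$. For $2s-N<\Re\lambda<0$ let
\[
\mathcal A(\lambda)w=|x|^{2s-\lambda}A_s(|x|^\lambda w).
\]
By the formula for Fourier transforms of homogeneous functions \cite[Theorem IV.4.1]{SW}, this operator is diagonal in our basis. Its eigenvalues are $m_l(\lambda+ij\tau)$, where
\[
m_l(\lambda)=4^s\,\frac{\Gamma(\frac{l-\lambda}2+s)\,\Gamma(\frac{l+\lambda+N}2)}{\Gamma(\frac{l-\lambda}2)\,\Gamma(\frac{l+\lambda+N}2-s)}=m_l(2s-N-\lambda).
\]
By Stirling's formula, $m_l(\lambda+ij\tau)\sim(l^2+j^2\tau^2)^s$ as $l+|j|\to\infty$, locally uniformly in $\lambda$. Hence
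\[
\langle\mathcal A(\lambda)w,\bar v\rangle=\big((I+\mathcal C(\lambda))w,v\big)_{H^s(\cM)}
\]
with a holomorphic family of compact operators $\mathcal C(\lambda)$, and $\mathcal C(\lambda)^*=\mathcal C(2s-N-\bar\lambda)$. At $\lambda=s-\frac N2$ all eigenvalues of $\mathcal A(\lambda)$ are positive.

For a closed subspace $V\subset H^s(\cM)$ with orthogonal projection $\pi_V$, put $\cB_V(\lambda)=I+\pi_V\mathcal C(\lambda)\pi_V$. We call $\lambda$ an \emph{exponent} of $V$ if $\cB_V(\lambda)$ is not invertible. This means that some $w\in V\setminus\{0\}$ satisfies $\langle\mathcal A(\lambda)w,\bar v\rangle=0$ for all $v\in V$. Since $s-\frac N2$ is not an exponent, the exponents are isolated by the analytic Fredholm theorem. We note two properties.
\begin{enumerate}
\item[(a)] If $\lambda$ is an exponent of $V$, then so is $2s-N-\bar\lambda$.
\item[(b)] If $\pi_{V_i}\to\pi_V$ strongly, then every disc around an exponent of $V$ contains an exponent of $V_i$ for large $i$.
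\end{enumerate}
Property (a) follows by taking adjoints. For (b), take a small closed disc with no exponent of $V$ on its boundary. By compactness of $\mathcal C(\lambda)$, we have $\cB_{V_i}\to\cB_V$ in norm, uniformly on the disc. If infinitely many $\cB_{V_i}$ were invertible on the whole disc, their inverses would be uniformly bounded by the maximum principle. Then $\cB_V$ would be invertible at the center, which it is not.

\smallskip
\emph{Step 3: passage to a Lipschitz graph.} For an open set $D=qD\subset\R^N\setminus\{0\}$, let $V(D)$ be the closure of $C_c^\infty(D/q^\Z)$ in $H^s(\cM)$. For $L,M>0$ put
\[
D_{L,M}=\{x_N>L|x'|-M\dist(x',K)\},\qquad D_L=\R^N\setminus\{x'\in K,\ x_N\le L|x'|\} .
\]
The sets $D_{L,M}$ are Lipschitz epigraphs, and they increase to $D_L$ as $M\to\infty$. So $\pi_{V(D_{L,M})}\to\pi_{V(D_L)}$ strongly. As $L\to\infty$, the spaces $V(D_L)$ decrease to $V_\infty:=\bigcap_LV(D_L)$, and again the projections converge strongly.

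We claim that $\lambda_0$ is an exponent of $V_\infty$, with $w_0=|x|^{-\lambda_0}\Phi\neq0$. Fix a real $\psi\in C_c^\infty(\R^N\setminus\{0\})$ with $\sum_j\psi(q^j\cdot)=1$. We use Netrusov's theorem \cite[Section 10.1]{AH}. It states that $g\in H^s(\R^N)$ is a limit of test functions supported off a closed set if $\partial^\gamma g$ vanishes $\operatorname{Cap}_{s-|\gamma|}$-quasi-everywhere on that set for all $|\gamma|<s$. Take $g=\psi w_0$ and the set $K\times\R$. The condition for $\gamma=0$ holds by Step 1, as the axis $\{x'=0\}$ has capacity zero. The other conditions are void, since $K\times\R$ has $\sigma$-finite $(N-c)$-dimensional measure and $c\ge2(s-1)$, see \cite[Section 5.1]{AH}. Hence $w_0\in V_\infty$.

For $v\in V_\infty$ we have
\[
\langle\mathcal A(\lambda_0)w_0,\bar v\rangle=\langle A_s\Phi,\psi|x|^{2s-N-\lambda_0}\bar v\rangle ,
\]
and we may insert \eqref{series} term by term. Applying $A_s$ to the $j$-th term gives an element of $H^{-s}_{loc}(\R^N)$ supported in $q^jS\times\R$. For large $L$ this cylinder does not meet $D_L\cap\supp\psi$. Since $v\in V(D_L)$, each term contributes zero, and the claim follows.

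Using (b) twice and then (a), we find $L$ and $M$ such that, with $D=D_{L,M}$, the space $V(D)$ has an exponent $\lambda$ satisfying
\begin{equation}\label{lambda}
2s-N<\Re\lambda<s-\tfrac N2 .
\end{equation}
So there is $\Psi=|x|^\lambda w$ with $0\ne w\in V(D)$ and $A_s\Psi=0$ in $D$. By \eqref{lambda}, $\chi\Psi$ belongs to $L^1(\R^N)$ but not to $L^{2N/(N-2s)}(\R^N)$. In particular $\chi\Psi\notin H^s(\R^N)$.

\smallskip
\emph{Step 4: an unbounded solution.} The set $\Omega=\{x\in D:|x'|<1,\ x_N<L+1\}$ is a bounded Lipschitz domain containing $D\cap B_1$. For $\phi\in C_c^\infty(D)$ put $\ell(\phi)=\int\chi\Psi\,A_s\phi$. We claim that
\begin{equation}\label{ell}
|\ell(\phi)|\le C\|\phi\|_* .
\end{equation}
Split $\phi=\phi_1+\phi_2+\phi_3$ with $\phi_1=\chi(4\cdot)\phi$ and $\phi_3=(1-\chi(\cdot/4))\phi$. The equation for $\Psi$ gives $\ell(\phi_1)=-\int(1-\chi)\Psi A_s\phi_1$. In this integral and in $\ell(\phi_3)$ the supports are separated, so both are bounded by $C\int|\phi|(1+|x|)^{-N-2s}\le C\|\phi\|_*$. The function $\phi_2$ is supported in $\{\frac18\le|x|\le4\}$, and $\chi\Psi$ is the sum of an $H^s$ function and an $L^1$ function supported in $B_{1/16}$. So $|\ell(\phi_2)|\le C\|\phi_2\|_{H^s}$, and \eqref{ell} follows.

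Thus $\ell$ extends, with the same bound, to the closure of $C_c^\infty(D)$ in $H^s(\R^N)$. In particular there is $v\in\cH_0^s(\Omega)$ with $\ell=\cE_s(v,\cdot)$ on $\cH_0^s(\Omega)$. For $r=q^j$, $j\ge1$, the function $\Psi_r=(\chi-\chi(\cdot/r))\Psi$ lies in $\cH_0^s(\Omega)$. By scaling and density,
\[
\cE_s(\Psi_r,\phi)=\ell(\phi)-r^{\lambda+N-2s}\,\ell(\phi(r\,\cdot))\qquad\text{for }\phi\in\cH_0^s(\Omega).
\]

Suppose that $\phi=\G_sf$ is bounded for every real $f\in C_c^\infty(\Omega)$. By Lemma \ref{lem:cacc}, applied in $r^{-1}\Omega$, the norms $\|\phi(r\,\cdot)\|_*$ stay bounded as $r\to0$. By \eqref{lambda} and \eqref{ell},
\[
\int\chi\Psi f=\lim_{r\to0}\int\Psi_rf=\lim_{r\to0}\cE_s(\Psi_r,\phi)=\ell(\phi)=\int vf .
\]
Hence $\chi\Psi=v\in H^s(\R^N)$, in contradiction to Step 3.
\end{proof}

\section{Completion of proofs}\label{sec:completion}

\begin{proof}[Proof of Theorem \ref{thm:thick}]
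(i) Let $s_0\in(\frac{N-d}2,1]$. By Corollaries \ref{cor:bij} and \ref{cor:pert}, there is $\eps\in(0,s_0)$ such that $T_z^{-1}\in\cL(Z_\eps)$ is holomorphic near $s_0$. For $t>\eps$, multiplication by $\rho^z$ is holomorphic in $z$, both as a map $L^\infty(\Omega)\to Z_\eps$ and as a map $Z_\eps\to L^\infty(\Omega)$. So
\begin{equation}\label{Gz}
\G_z:=\rho^z\,T_z^{-1}\rho^z
\end{equation}
is holomorphic in $\cL(L^\infty(\Omega))$ near $s_0$. For real $z$ it is the Green operator, by Corollary \ref{cor:ident}. The statement on derivatives follows from Lemma \ref{lem:hardy} and Proposition \ref{prop:hardy}.

(ii) This also follows from Lemma \ref{lem:hardy} and Proposition \ref{prop:hardy}, since $\cH_0^b(\Omega)$ embeds in $L^\infty(\Omega)$ for $b>\frac N2$.

(iii) Let $s\in(0,1]$. Dynkin's formula states that $\G_s(A_s\phi)(x)=\phi(x)-\mathbf E_x\phi(Y_{\tau_\Omega})$ for $\phi\in C_c^\infty(\R^N)$ and $x\in\Omega$. Integrating against $f$, we get $A_su_s=f-\mu$ in $\R^N$, where $\mu$ is a positive measure on $\R^N\setminus\Omega$ of mass $\int f>0$. By \eqref{recursion} and \eqref{loglap},
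\[
A_sv_s=-\loglap f-c_N\int\frac{d\mu(y)}{|\cdot-y|^N}\qquad\text{in }\Omega .
\]
If $\loglap f\ge0$, the right-hand side is at most $-c$ for some $c>0$. The weak maximum principle then gives $v_s\le-c\,\G_s1<0$.

Conversely, let $v_s<0$ for all $s\in(0,1]$. Comparison with a ball shows that $u_s$ stays bounded as $s\to0^+$. For $\phi\in C_c^\infty(\Omega)$ we have
\[
\int_\Omega\frac{f-u_s}s\,\phi=\int_\Omega u_s\,\frac{A_s\phi-\phi}s,\qquad\text{and}\qquad\frac{A_s\phi-\phi}s\to\loglap\phi\quad\text{in }L^2(\R^N).
\]
This shows first that $u_s\rightharpoonup f$ in $L^2(\Omega)$, so that $u_s\le f$ by monotonicity. It then gives $\int\phi\,\loglap f=\int f\,\loglap\phi\ge0$ for all $\phi\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C1}]
The complement of $\Omega$ is $N$-thick. Given $s_0\in(0,\frac12)$, Corollary \ref{cor:bij} provides $\eps\in(0,s_0)$ such that $T_{s_0}$ is bijective in $Z_\eps$. By Proposition \ref{prop:fredholm}, $T_z$ is semi-Fredholm on the half-plane $\{t>\eps\}$. Locally it has the same index as the holomorphic family $\widetilde T_{z,z}$ of Corollary \ref{cor:pert}. So the index is locally constant \cite[Section IV.5]{K}, and therefore zero.

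A holomorphic Fredholm family on a disc which is invertible at one point has a meromorphic inverse \cite[Section XI.8]{GGK}. We apply this to $\widetilde T_{z,z}$ along chains of discs starting at $s_0$, and find that $T_z^{-1}$ is meromorphic on $\{t>\eps\}$. For real $s>\eps$ the operator $T_s$ is injective by Corollary \ref{cor:ident}, hence bijective. So there are no real poles.

Thus \eqref{Gz} defines a meromorphic $\cL(L^\infty(\Omega))$-valued function on $\{t>\eps\}$ without real poles. By Corollary \ref{cor:ident} it agrees with the Green operator on $(\eps,\infty)$. For $\eps'\ge\eps$, the function
\[
\delta^{\eps'-z}\G_z=(\rho/\delta)^z\,\delta^{\eps'}\,T_z^{-1}\rho^z
\]
is also meromorphic there without real poles. Since $s_0$, and with it $\eps$, can be taken arbitrarily small, (i) follows from the identity theorem. Part (ii) is contained in Theorem \ref{thm:thick}(ii).
\end{proof}

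\end{document}
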